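\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.~}}

\title{Chemotaxis models with signal consumption and boundary supply:
Sub-critical resonance and time-periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of the chemotaxis--consumption model
\begin{equation}\tag{CC}
 u_t=\Delta u-\chi\nabla\cdot\Big(\frac{u}{(1+v)^\beta}\nabla v\Big),
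 \qquad v_t=D\Delta v-uv
\end{equation}
in a bounded smooth domain of $\RR^2$ or $\RR^3$. The cells satisfy the no-flux
condition, and the signal is supplied through a constant Dirichlet or Robin
condition. In the classical case $\beta=0$, each mass determines exactly one
steady state, and it has been an open problem whether this state attracts every
solution of that mass. We show that it need not. For every $\beta\ge0$, removing
finitely many small balls from an arbitrary domain produces a domain in which
(CC), with a suitable $\chi$, has a positive non-stationary time-periodic
solution. This holds for all small $D$ under the Dirichlet condition, and for
every $D>0$ under the Robin condition with a small exchange rate. For $\beta=0$
the steady state is always linearly stable, so there is no Hopf bifurcation. The
periodic solutions come instead from two damped modes in $1{:}2$ resonance. We
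derive their cubic amplitude equation and show that the geometry can make it
sub-critical.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^N$, $N\in\{2,3\}$, be a bounded connected smooth domain with
outer normal $\nu$. This paper concerns the system
\begin{equation}\label{E:main}
\begin{dcases}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla\Phi(v)), & x\in\Omega,\\
 v_t=D\Delta v-uv, & x\in\Omega,\\
 \partial_\nu u-\chi u\,\partial_\nu\Phi(v)=0, & x\in\partial\Omega,
\end{dcases}
\qquad \Phi(v)=\int_0^v\frac{ds}{(1+s)^\beta},
\end{equation}
together with one of the boundary conditions
\begin{align}
 v&=1 &&\text{on }\partial\Omega,\label{E:Dir}\\
 \partial_\nu v&=\gamma(1-v) &&\text{on }\partial\Omega.\label{E:Rob}
\end{align}
The constants $\chi,D,\gamma$ are positive, and $\beta\ge0$.

Here $u$ is the density of bacteria that swim toward oxygen and consume it, and
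$v$ is the oxygen concentration. The equations go back to Keller and
Segel~\cite{KS}. Condition~\eqref{E:Dir} describes an air--water interface, as in
Tuval et al.~\cite{Tuval}, and \eqref{E:Rob} allows a finite exchange
rate~\cite{BL}. The mass $\int_\Omega u$ is conserved. Most of the literature
treats $\beta=0$, where any other constant level of supply can be absorbed into
$\chi$.

Without supply, that is, for $\gamma=0$, the classical model has an entropy
functional, and solutions in convex domains converge to a constant
state~\cite{TW}. With supply, the steady state is nonconstant and the entropy
identity acquires boundary terms without a sign. The large-time behavior is then
a basic unresolved part of the theory; see the survey~\cite{LWs}. To our
knowledge, the following question has remained open.
\begin{quote}
\emph{Does every global bounded positive solution of \eqref{E:main}, with
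\eqref{E:Dir} or \eqref{E:Rob}, converge to a steady state?}
\end{quote}

We answer it in the negative. The approach is suggested by the work of Chen, Ruau,
and Shen~\cite{CRS} on stationary patterns in a model with signal production. They
feed the second harmonic back into the critical mode, obtain an explicit cubic
coefficient, and show that a parameter of the model can force its sign. The
sub-critical sign gives nontrivial solutions while the equilibrium is still
stable. We apply this idea to harmonics in time. Since our problem has no critical
mode, a reduction of Lyapunov--Schmidt type, in a limit of weak damping, takes the
place of their center manifold.

\subsection{A short review of known results}

The steady states were classified by Lee, Wang, and Yang~\cite{LWY} for
\eqref{E:Dir}, and by Braukhoff and Lankeit~\cite{BL} for \eqref{E:Rob}.

\begin{proposition}[Steady states, \cite{BL,LWY}]\label{P:steady}
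Let $\beta=0$. Under either boundary condition, \eqref{E:main} has exactly one
positive steady state $(U,V)$ of each positive mass. The function $Ue^{-\chi V}$
is constant.
\end{proposition}

Lankeit and Winkler~\cite{LWr} constructed global radial solutions. The convergence
results known to us all require some smallness. Fuest, Lankeit, and
Mizukami~\cite{FLM} treated the parabolic--elliptic model with a small supply, and
Yang and Ahn~\cite{YA} treated small mass. Local stability was studied by Hong and
Wang~\cite{HW} on an interval and by Li and Li~\cite{LL} in higher dimensions.
Recently, Cheng, Lai, and Song~\cite{CLS} proved local stability for large $D$ in a
variant with signal-dependent motility. Oscillations are familiar in chemotaxis
models with cell growth, numerically~\cite{PH} and, for two species, through Hopf
bifurcation~\cite{WYZ}. We know of no earlier example for \eqref{E:main}.

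\subsection{Main results and remarks}

Fix a bounded connected smooth domain $G\subset\RR^N$, $N\in\{2,3\}$, and
$\beta\ge0$. We begin with an auxiliary model in which the supply is distributed
through $G$:
\begin{equation}\label{E:aux}
\begin{dcases}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla\Phi(v)), & x\in G,\\
 v_t=D_0\Delta v+\mu(x)(1-v)-uv, & x\in G,\\
 \partial_\nu u=\partial_\nu v=0, & x\in\partial G,
\end{dcases}
\end{equation}
where $D_0\ge0$ and $\mu>0$. Given a smooth $T$-periodic solution, linearize
\eqref{E:aux} there with respect to $(u,v,\chi)$. We call the solution
\emph{nondegenerate} if the smooth $T$-periodic solutions
$(\dot u,\dot v,\dot\chi)$, $\dot\chi\in\RR$, of the linearized system form a space
of dimension at most two. Two dimensions are to be expected, from time translation
and from a change of mass. Dots always denote variations, not time derivatives.

Let $f\in C^\infty(\overline G)$ be positive and constant near $\partial G$, and
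let $L=-\nabla\cdot(f\nabla\,\cdot\,)$ with the Neumann condition. We call $f$ a
\emph{resonant profile} if $1$ and $4$ are simple eigenvalues of $L$ and $k^2$ is
not an eigenvalue for any integer $k\ge3$. Let $\phi_1,\phi_2$ be real
$L^2$-normalized eigenfunctions with $L\phi_k=k^2\phi_k$, and put
\begin{gather}
 p=\int_G\phi_1\nabla\phi_1\cdot\nabla\phi_2,\qquad
 q=\int_G\phi_2|\nabla\phi_1|^2,\qquad \Gamma(f)=p(2q-p),\label{E:Gamma}\\
 d_k=D_0\int_G|\nabla\phi_k|^2+k^2\int_G\frac{\phi_k^2}{f}>0,\qquad k=1,2.\notag
\end{gather}
The first theorem identifies $\Gamma(f)$ as the cubic coefficient.

\begin{theorem}[Sub-critical resonance]\label{T:aux}
Let $D_0\ge0$, and let $f$ be a resonant profile with $\Gamma(f)>0$. If $\delta>0$
is small and $0<\eta<\eta_0(\delta)$, then \eqref{E:aux} with
$\mu=\eta\delta^{-2}f$ and some $\chi=\chi_*>1$ has a smooth, nondegenerate,
non-stationary $2\pi\delta$-periodic solution with $u_*>0$ and $0<v_*<1$. Moreover,
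\[
 v_*=\frac12+\frac\eta2\Big(\log f+2A_1\phi_1\cos\frac t\delta
 +2A_2\phi_2\cos\frac{2t}\delta+o(1)\Big)
\]
uniformly as $\delta\to0$, where
\begin{equation}\label{E:A12}
 A_1=\sqrt{2d_1d_2/\Gamma(f)},\qquad A_2=d_1/(2q-p).
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] If a resonant profile is a constant $f_0$, integration by parts gives
$p=2I/f_0$ and $q=-I/f_0$ with $I=\int_G\phi_1^2\phi_2$. Hence
$\Gamma=-8I^2/f_0^2\le0$, and a nonuniform supply is essential.
\item[(2)] The inequality $\Gamma>0$ means that the quadratic interaction can
amplify both modes at once. In wave theory this is called an explosive resonance;
see~\cite{Craik}. The wave equation below is obtained by eliminating $u$, a device
used by Levine and Sleeman~\cite{LS}.
\end{itemize}
\end{remark}

The second theorem shows that the required sign can always be arranged.

\begin{theorem}[Sign of the cubic coefficient]\label{T:sign}
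There is a resonant profile $f$ on $G$ with $\Gamma(f)>0$.
\end{theorem}

Finally, we replace the distributed supply by supply from the boundary. This gives
our main result.

\begin{theorem}[Time-periodic solutions]\label{T:main}
Let $\tau>0$. In each of the following cases, there are $\chi>0$ and a domain
$\Omega$, obtained from $G$ by removing finitely many disjoint closed balls of
total volume less than $\tau$, such that \eqref{E:main} has a smooth, positive,
non-stationary time-periodic solution.
\begin{itemize}
\item[(1)] The boundary condition is \eqref{E:Dir}, and $D>0$ is sufficiently small.
\item[(2)] The boundary condition is \eqref{E:Rob}, $D>0$ is arbitrary, and
$\gamma>0$ is sufficiently small.
\end{itemize}
In particular, \eqref{E:main} then has no strict Lyapunov functional, and for
$\beta=0$ the steady state of Proposition~\ref{P:steady} does not attract all
solutions of its mass.
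\end{theorem}

The next observation explains why this phenomenon cannot be found by linear
analysis. It is close to the local results in \cite{HW,LL}, and it is not used in
the proofs of the theorems.

\begin{proposition}[Absence of Hopf bifurcation]\label{P:linear}
Let $\beta=0$. For every domain, all parameter values, and either boundary
condition, all eigenvalues of the linearization of \eqref{E:main} at $(U,V)$,
restricted to perturbations of zero mass, have negative real part.
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(1)] The domain $\Omega$ may be viewed as a suspension containing fixed air
bubbles. All coefficients and boundary data are constant in space and time. Case
(2) includes the equal diffusion rates $D=1$ of~\cite{BL}.
\item[(2)] We do not claim that the periodic solutions are stable. Our results also
leave the convergence question open on intervals and convex domains, and under
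\eqref{E:Dir} when $D$ is not small.
\end{itemize}
\end{remark}

Sections~\ref{S:aux}, \ref{S:sign}, and \ref{S:main} contain the proofs of
Theorems~\ref{T:aux}, \ref{T:sign}, and \ref{T:main}, in that order.
Proposition~\ref{P:linear} is proved in Section~\ref{S:linear}.

\section{The amplitude equation and proof of Theorem~\ref{T:aux}}\label{S:aux}

In this section, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(G;\mathbb C)$, and
$H^2_\nu=\{z\in H^2(G):\partial_\nu z=0\}$. We first study one time harmonic of a
weakly damped wave equation:
\begin{equation}\label{E:harm}
 iky+L(w+\delta y/f)=\delta g,\qquad y=ikw-\delta D_0\Delta w,
 \qquad w,y\in H^2_\nu .
\end{equation}
Here $k\in\mathbb Z$ and $g\in L^2(G)$. For $k=0$ we assume $\int_Gg=0$ and require
$\int_Gw=0$.

\begin{lemma}\label{L:harm}
For $0<\delta\le1$, problem \eqref{E:harm} has a unique solution
$T_{\delta,k}g=(w,y)$, and
\begin{equation}\label{E:harm-est}
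 (1+|k|)\big(\|w\|_{H^2}+\|y\|\big)+\|y\|_{H^2}\le C\|g\|
\end{equation}
with $C$ independent of $\delta$ and $k$. Put
\[
 T_{0,k}g=\frac{(g,\phi_{|k|})}{ik\,d_{|k|}}\,\big(\phi_{|k|},\,ik\phi_{|k|}\big)
 \quad\text{if }|k|\in\{1,2\},\qquad T_{0,k}=0\quad\text{otherwise}.
\]
Then $\sup_k\|T_{\delta,k}-T_{0,k}\|_{L^2\to H^2\times H^{7/4}}\to0$ as
$\delta\to0$.
\end{lemma}

\begin{proof}
Let $(w,y)$ be a solution and $\varphi=w+\delta y/f$. The second equation gives
\begin{equation}\label{E:diss}
 \operatorname{Re}(y,\varphi)=\delta D_0\|\nabla w\|^2+\delta\int_G|y|^2/f.
\end{equation}
If $k\ne0$, it also gives $|k|\|w\|\le\|y\|$ and $|k|\|w\|_{H^2}\le C\|y\|_{H^2}$, by
the spectral theorem. Pair the first equation with $\varphi$ and take imaginary
parts. By \eqref{E:diss}, $|k|\|y\|^2\le C\|g\|\|\varphi\|\le C\|g\|\|y\|$. If $k=0$,
then $\int_Gy=0$, and $\varphi$ is within $C\delta\|g\|$ of a constant in $H^2$. So
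\eqref{E:diss} gives $\|y\|\le C\|g\|$. In all cases,
\[
 (1+|k|)\|y\|+\|w\|\le C\|g\|.
\]

Next, pair the first equation with $Ly$ and take real parts:
\[
 \operatorname{Re}(Lw,Ly)+\delta\operatorname{Re}(L(y/f),Ly)
 =\delta\operatorname{Re}(g,Ly).
\]
Since $L(y/f)-f^{-1}Ly$ is of first order in $y$, we have
$\operatorname{Re}(L(y/f),Ly)\ge c\|y\|_{H^2}^2-C\|y\|^2$. The first term vanishes if
$D_0=0$. If $D_0>0$, then $\psi=-\Delta w$ belongs to $H^2_\nu$, and
\begin{align*}
 \operatorname{Re}(Lw,Ly)
 &=\delta D_0\operatorname{Re}\int_G
 f\nabla(f\psi-\nabla f\cdot\nabla w)\cdot\nabla\bar\psi\\
 &\ge\delta D_0\big(c\|\nabla\psi\|^2-C\|w\|_{H^2}^2\big)\ge-C\delta\|w\|^2
\end{align*}
by interpolation. Hence $\|y\|_{H^2}\le C\|g\|$, and \eqref{E:harm-est} and
uniqueness follow.

For $k\ne0$, substitute $w=(ik-\delta D_0\Delta)^{-1}y$ in the first equation. The
resulting operator $H^2_\nu\to L^2$ is a compact perturbation of
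$y\mapsto L(\delta y/f)$ if $D_0>0$, and of $y\mapsto L((\frac1{ik}+\frac\delta f)y)$
if $D_0=0$. It has index zero, so it is invertible. For $k=0$, solve
$L\varphi=\delta g$ and $(f-\delta^2D_0\Delta)w=f\varphi$, subtract the mean of $w$
from both functions, and set $y=f(\varphi-w)/\delta$.

By \eqref{E:harm-est} and interpolation,
$\|T_{\delta,k}\|_{L^2\to H^2\times H^{7/4}}\le C(1+|k|)^{-1/8}$. It therefore
suffices to prove the convergence for fixed $k$. Let $\delta_j\to0$ and
$g_j\rightharpoonup g$ in $L^2$. Along a subsequence, $y_j\to y$ in $H^{7/4}$. Since
$Lw_j=-iky_j+O(\delta_j)$ in $L^2$, we may also assume $w_j\to w$ in $H^2$. The limit
satisfies $y=ikw$ and $Lw=k^2w$, so $w=0$ unless $|k|\in\{1,2\}$. In that case $w$ is
a multiple of $\phi=\phi_{|k|}$. Pairing \eqref{E:harm} with $\phi$ and dividing by
$\delta_j$ gives
\[
 ikD_0(\nabla w_j,\nabla\phi)+k^2(y_j/f,\phi)=(g_j,\phi).
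\]
Thus $(w,y)=T_{0,k}g$. As $T_{0,k}$ has finite rank, this proves convergence in
operator norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:aux}]
The proof has four steps. We use $t/\delta$ as the new time variable, so that
$t\in\TT=\RR/2\pi\mathbb Z$ and the time derivatives in \eqref{E:aux} carry the factor
$\omega=1/\delta$.

\step1 Here we rewrite \eqref{E:aux} as a wave equation. Let $\mathcal Y$ and
$\mathcal Z$ be the Banach spaces of real functions $z=\sum_kz_k(x)e^{ikt}$ defined by
\[
 \mathcal Y:\ \sum_k\|z_k\|<\infty,\ \int_Gz_0=0;\qquad
 \mathcal Z:\ z_k\in H^2_\nu,\ \sum_k\big(\|z_k\|_{H^2}+|k|\|z_k\|\big)<\infty .
\]
Since $N\le3$, $\mathcal Z$ is an algebra of continuous functions. Introduce unknowns
$w$ and $\sigma\in\RR$ by
\[
 v=\frac{1+\eta\xi}2,\qquad \xi=\log f+w,\qquad
 \chi=\frac2\eta\Big(\frac32\Big)^\beta(1+\delta\sigma),
\]
and write $u=\eta\delta^{-2}\cU$, $y=w_t-\delta D_0\Delta w$, and
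$b=D_0\Delta\log f$. The second equation of \eqref{E:aux} is equivalent to
\begin{equation}\label{E:U}
 \cU=\frac{f(1-\eta\xi)+\delta^2b-\delta y}{1+\eta\xi},
\end{equation}
and the first one to
\[
 \mathcal F\coloneqq-\delta^{-1}\cU_t+\nabla\cdot\Big(\nabla\cU
 -(1+\delta\sigma)\big(1+\tfrac13\eta\xi\big)^{-\beta}\,\cU\nabla\xi\Big)=0 .
\]
For fixed $\delta$, $\mathcal F$ is an analytic $\mathcal Y$-valued function of
$(w,y,\sigma,\eta)\in\mathcal Z^2\times\RR^2$ near $\{\eta=0\}$. The boundary
conditions hold because $\cU,\xi\in\mathcal Z$. At $\eta=0$, with
$\tilde y=y-\delta b$, we have $\cU=f-\delta\tilde y$ and
\begin{gather}
 \mathcal F=y_t+L(w+\delta y/f)+\delta\,\mathcal N_\delta(w,y,\sigma),\label{E:F0}\\
 \mathcal N_\delta=\nabla\cdot(\tilde y\nabla w)
 -\sigma\nabla\cdot\big((f-\delta\tilde y)\nabla\xi\big)-\delta L(b/f).\notag
\end{gather}

Let $T_\delta$ act as $T_{\delta,k}$ on the $k$th harmonic. For $\delta>0$, it maps
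$\mathcal Y$ bijectively onto the pairs $(w,y)\in\mathcal Z^2$ with
$y=w_t-\delta D_0\Delta w$ and $\int_Gw_0=0$. Writing $(w,y)=T_\delta g$, define
\[
 \mathcal G_\delta:\mathcal Y\times\RR\to\mathcal Y\times\RR,\qquad
 \mathcal G_\delta(g,\sigma)=\big(g+\mathcal N_\delta(w,y,\sigma),\
 \operatorname{Im}(w_1,\phi_1)\big).
\]
For $\delta>0$, its first component is $\delta^{-1}\mathcal F|_{\eta=0}$ by
\eqref{E:F0}. The second component fixes the phase. The embeddings
$H^{7/4}\subset W^{1,4}\subset L^\infty$ give
\[
 \|\nabla\cdot(y\nabla w)\|\le C\|y\|_{H^{7/4}}\|w\|_{H^2}.
\]
Hence, by Lemma~\ref{L:harm}, $\mathcal G_\delta\to\mathcal G_0$ in $C^1$ on bounded
sets as $\delta\to0$.

\step2 Next we solve $\mathcal G_0=0$. The range of $T_0$ consists of the pairs
$(w,w_t)$ with
\[
 w=A_1e^{it}\phi_1+A_2e^{2it}\phi_2+\text{complex conjugate}.
\]
The equation says that $A_1$ is real and that
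$g=-\nabla\cdot(w_t\nabla w)-\sigma L(w+\log f)$ satisfies $T_0g=(w,w_t)$, that is,
\[
 ikd_kA_k=-\sigma k^2A_k+\int_G(w_t\nabla w)_k\cdot\nabla\phi_k,\qquad k=1,2.
\]
Here
\[
 (w_t\nabla w)_1=i\bar A_1A_2(2\phi_2\nabla\phi_1-\phi_1\nabla\phi_2),\qquad
 (w_t\nabla w)_2=iA_1^2\phi_1\nabla\phi_1 .
\]
By \eqref{E:Gamma}, the two equations become
\begin{equation}\label{E:amp}
 (d_1-i\sigma)A_1=(2q-p)\bar A_1A_2,\qquad 2(d_2-2i\sigma)A_2=pA_1^2 .
\end{equation}
Eliminating the second harmonic, we obtain the amplitude equation
\begin{equation}\label{E:cubic}
 2(d_1-i\sigma)(d_2-2i\sigma)A_1=\Gamma(f)|A_1|^2A_1 .
\end{equation}
Since $\Gamma(f)>0$, it is solved by $\sigma=0$ and \eqref{E:A12}. After division by
$A_1$, its linearization at this solution is
\[
 2\Gamma(f)A_1\dot A_1+2i(2d_1+d_2)\dot\sigma=0,
\]
whose only real solution is zero. So the derivative of $\mathcal G_0$ at the
corresponding zero is injective. It differs from the identity by an operator of
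finite rank, and is therefore invertible.

\step3 We now restore the small parameters. By the contraction principle,
$\mathcal G_\delta$ has a zero with invertible derivative for small $\delta>0$, and
this zero converges to that of Step~2. Fix such a $\delta$. The implicit function
theorem, applied to $(\delta^{-1}\mathcal F,\operatorname{Im}(w_1,\phi_1))$ as a
function of $(g,\sigma,\eta)$, continues the zero to small $\eta>0$, and the
derivative in $(g,\sigma)$ stays invertible. This gives $(u_*,v_*,\chi_*)$ and the
expansion of $v_*$. The inequalities in the theorem hold because $\cU$ is uniformly
close to $f$ and $\eta$ is small.

\step4 It remains to check smoothness and nondegeneracy. In terms of
$a=e^{\chi\Phi(v)}$ and $n=u/a$, the equations read
\begin{equation}\label{E:slot}
 \omega(an)_t=\nabla\cdot(a\nabla n),\qquad
 \omega v_t=D_0\Delta v+\mu(1-v)-nav,
\end{equation}
and $n,v\in C(\TT;H^2_\nu)\cap C^1(\TT;L^2)$. The first equation is the Neumann problem
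\begin{equation}\label{E:n}
 \omega n_t-\Delta n=\nabla\log a\cdot\nabla n-\omega(\log a)_t\,n .
\end{equation}
If $D_0>0$, parabolic $L^r$ and Schauder estimates, applied alternately to $v$ and
$n$, give smoothness. If $D_0=0$, then $v(\cdot,x)$ is the periodic solution of a
scalar ODE whose right-hand side has $v$-derivative at most $-\min\mu$. Thus $v$ and
$v_t$ inherit the regularity of $n$, and the same iteration applies.

A smooth periodic solution $(\dot u,\dot v,\dot\chi)$ of the linearized system is
determined by $(\dot w,\dot\sigma)$, through \eqref{E:U}, and $(\dot w,\dot\sigma)$
solves the linearization of $\mathcal F=0$. By Step~3, it vanishes if
$\int_G\dot w_0=0$ and $\operatorname{Im}(\dot w_1,\phi_1)=0$. Hence these solutions
form a space of dimension at most two.
\end{proof}

\section{Sign of the cubic coefficient and proof of Theorem~\ref{T:sign}}
\label{S:sign}

We take $f$ large except on two thin spherical walls. The low eigenfunctions then
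behave like the modes of three masses joined by two springs. Coefficients of this
kind were used in one dimension by Carvalho and Pereira~\cite{CP}. One wall will be
much thinner than the other, and it alone will determine $p$ and $q$.

\begin{proof}[Proof of Theorem~\ref{T:sign}]
\step1 We first define a family of profiles. Assume $0\in G$. Let $B_i=B(0,r_i)$ and
$S_i=\partial B_i$, where $|B_1|=3m$, $|B_2|=m$, and $m$ is so small that
$\overline{B(0,2r_1)}\subset G$. Choose $\zeta_i\in C_c^\infty((0,2r_1);[0,1])$, equal
to one near $r_i$ and supported in disjoint intervals. For $0<s<1$ and
$\kappa\in[1,3]$, put
\[
 l_1=s^2,\quad l_2=s,\quad R_1=\frac{|S_1|}{4m},\quad R_2=\frac{|S_2|}{\kappa m},
 \quad \rho_i(r)=\frac{\zeta_i(r)}{\sqrt\pi\,l_i}e^{-(r-r_i)^2/l_i^2},
\]
and define radial functions
\[
 \frac1f=s+R_1\rho_1+R_2\rho_2,\qquad
 e_i(x)=\frac1{R_i}\int_{|x|}^\infty\frac{\zeta_i(r)}{f(r)}\,dr .
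\]
As $s\to0$, $e_i$ stays bounded and tends to $\mathbf 1_{B_i}$ locally uniformly off
$S_i$, while $Le_i=R_i^{-1}\nabla\cdot(\zeta_i\,x/|x|)$ does not depend on $s$.

Let $\Sigma_\tau=\{\,||x|-r_i|<\tau\}$ be a thin shell. The radial solution of $Lh=1$
that vanishes on $\partial\Sigma_\tau$ satisfies $|fh'|\le C\tau$. Since
$\int_0^{2r_1}dr/f\le C$, we get $0\le h\le C\tau$. By the maximum principle, uniformly
in $s$ and $\kappa$,
\begin{equation}\label{E:mp}
 \sup_{\Sigma_\tau}|z|\le\sup_{\partial\Sigma_\tau}|z|
 +C\tau\sup_{\Sigma_\tau}|Lz| .
\end{equation}

\step2 Now we find the limit of the spectrum
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of $L$. Take a sequence $s\to0$, with
$\kappa$ convergent, and normalized eigenfunctions $\phi$ whose eigenvalues converge to
$\lambda<\infty$. Off the two spheres, $sf\to1$ with all derivatives, and
$\int_Gsf|\nabla\phi|^2\to0$. By elliptic estimates, a subsequence converges locally
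uniformly on $\overline G\setminus(S_1\cup S_2)$ to a function
\[
 \phi^0=c+\alpha_1\mathbf 1_{B_1}+\alpha_2\mathbf 1_{B_2}.
\]
By \eqref{E:mp} with a fixed small $\tau$, the eigenfunctions are uniformly bounded, so
the convergence also holds in $L^2$. Apply \eqref{E:mp} to
$z=\phi-c-\alpha_1e_1-\alpha_2e_2$, and let first $s$ and then $\tau$ tend to zero. As
$Lz$ is bounded, we obtain
\begin{equation}\label{E:z}
 \|z\|_\infty\to0,\qquad \int_Gf|\nabla z|^2=\int_GzLz\to0 .
\end{equation}
Testing the eigenvalue equation with $1,e_1,e_2$ gives in the limit
\begin{equation}\label{E:three}
 \lambda\int_G\phi^0=0,\qquad
 4\alpha_1=\lambda(3c+3\alpha_1+\alpha_2),\qquad
 \kappa\alpha_2=\lambda(c+\alpha_1+\alpha_2).
\end{equation}
This is the eigenvalue problem for the form $m(4\alpha_1^2+\kappa\alpha_2^2)$ on a
three-dimensional subspace of $L^2(G)$.

The min--max principle, applied to $1,e_1,e_2$, shows that $\lambda_2$ stays bounded.
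Orthonormality passes to the limit. Hence $\lambda_3\to\infty$, and
$\lambda_1,\lambda_2$ tend to the positive eigenvalues $\lambda_1^0,\lambda_2^0$ of
\eqref{E:three}. When these are simple, \eqref{E:z} and the bound $R_2\rho_2f\le1$ also
give
\[
 \partial_\kappa\lambda_k=\frac1\kappa\int_GR_2\rho_2|f\nabla\phi|^2
 \longrightarrow m\alpha_2^2=\partial_\kappa\lambda_k^0,\qquad k=1,2.
\]
Since the sequence was arbitrary, these limits are locally uniform in $\kappa$.

\step3 Next we tune the resonance. For $\lambda\neq0$ we have
$c=-(3\alpha_1+\alpha_2)m/|G|$. In the limit $m/|G|=0$, \eqref{E:three} has the
characteristic equation
\[
 2\lambda^2-(4+3\kappa)\lambda+4\kappa=0 .
\]
At $\kappa=2$ the roots are $1$ and $4$, their $\kappa$-derivatives are $1/6$ and $4/3$,
and $(\alpha_1,\alpha_2)$ is proportional to $(1,1)$ and $(1,-2)$, respectively. We can
therefore fix a small $m$ and a compact interval $J$ about $2$ with the following
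properties. On $J$, the eigenvalues $\lambda_1^0,\lambda_2^0$ are simple, the function
$\lambda_2^0-4\lambda_1^0$ has positive derivative and changes sign, and both
eigenvectors satisfy
\begin{equation}\label{E:c}
 \alpha_1\ne0,\qquad |c|\le|\alpha_1|/10 .
\end{equation}
By Step~2, for $0<s<s_0$ there is a unique $\kappa(s)\in J$ with
$\lambda_2=4\lambda_1$, and both eigenvalues are simple. The profile depends
analytically on $(s,\kappa)$, so $\kappa(s)$ and $\lambda_1$ are analytic in $s$.

For each $k\ge3$, the operators $L-k^2\lambda_1:H^1\to(H^1)^*$, with
$\kappa=\kappa(s)$, form an analytic Fredholm family of index zero on $(0,s_0)$. They
are invertible for small $s$ because $\lambda_3\to\infty$. By the analytic Fredholm
theorem, they are invertible outside a discrete subset of $(0,s_0)$. Thus $f/\lambda_1$
is a resonant profile for all but countably many $s\in(0,s_0)$.

\step4 Finally, we determine the sign of $\Gamma$. It does not depend on the
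normalization of the eigenfunctions. So, along a sequence of such $s\to0$, we scale
$\phi_k$ to make its limit have $\alpha_1=1$ and $c=c_k$. Since $s^2\le Cf$,
\eqref{E:z} gives $s\|\nabla z\|_{L^2}\to0$. Also,
$s^2\int_G|\nabla e_2|^2=O(s)$, and $e_2=0$ on the support of $\nabla e_1$. The
substitution $r=r_1+s^2\vartheta$ and the evenness of the Gaussian give
\[
 s^2\int_G|\nabla e_1|^2\to K\coloneqq\frac{|S_1|}{\sqrt{2\pi}},\qquad
 s^2\int_Ge_1|\nabla e_1|^2\to\frac K2 .
\]
It follows that $s^2p\to K(\frac12+c_1)$ and $s^2q\to K(\frac12+c_2)$. By \eqref{E:c},
both limits lie in $[2K/5,3K/5]$. Hence $p>0$ and $2q-p>0$ for small $s$.
\end{proof}

\section{Boundary supply and proof of Theorem~\ref{T:main}}\label{S:main}

Take $D_0=0$ in case (1) and $D_0=D$ in case (2). Using Theorems~\ref{T:aux} and
\ref{T:sign}, fix $\mu$, $\omega=1/\delta$, and a nondegenerate solution
$(u_*,v_*,\chi_*)$. We keep the time variable $t\in\TT$ and the notation of
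\eqref{E:slot}, so that $a_*=e^{\chi_*\Phi(v_*)}$ and $n_*=u_*/a_*$.

The term $\mu(1-v)$ will be produced by small holes, as in the homogenization theory of
Cioranescu and Murat~\cite{CM} and, for the Robin condition, Kaizu~\cite{Kaizu}. Near
Dirichlet holes, $\nabla v$ is not uniformly bounded and $v$ is not uniformly close to
$v_*$. We therefore work with $n$, whose equation in divergence form contains no spatial
derivative of $v$, and use the Leray--Schauder degree.

\subsection{The perforated domains}

Let $x_i$ run over the points of $2\ep\mathbb Z^N$ with $x_i+[-\ep,\ep]^N\subset G$. Put
$m_i=\mu(x_i)(2\ep)^N$, and let $|S^r|$ be the area of a sphere of radius $r$. Set
$\Omega_\ep=G\setminus\bigcup_i\overline{B(x_i,\varrho_i)}$, with the following choices:
\begin{align*}
 \text{case (1):}&\quad D=\ep,\qquad
 \ep\Big(\int_{\varrho_i}^\ep\frac{dr}{|S^r|}\Big)^{-1}=m_i;\\
 \text{case (2):}&\quad \gamma=\sqrt\ep,\qquad D\gamma|S^{\varrho_i}|=m_i .
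\end{align*}
In both cases $\max_i\varrho_i/\ep\to0$, so $|G\setminus\Omega_\ep|\to0$. There are
linear extension operators $E_\ep$ from $\Omega_\ep$ to $G$ that are uniformly bounded
on $L^2$ and on $H^1$. To obtain them, subtract the mean over
$\{\varrho_i<|x-x_i|<2\varrho_i\}$, apply a rescaled fixed extension operator, and add
the mean back. In particular, the embedding $H^1(\Omega_\ep)\subset L^6(\Omega_\ep)$ is
uniform in $\ep$.

Let $\cA_\ep=-D\Delta$ on $\Omega_\ep$, with the condition $h=0$ in case (1) and
$\partial_\nu h+\gamma h=0$ in case (2). Put $\Omega_0=G$ and $\cA_0=-D_0\Delta+\mu$,
with the Neumann condition if $D_0>0$. We regard $\cA_\ep^{-1}$ as an operator on
$L^2(G)$ by restriction and extension by zero.

\begin{lemma}\label{L:hom}
There is $c_0>0$ such that $\cA_\ep\ge c_0$ for all small $\ep\ge0$. Moreover,
$\cA_\ep^{-1}\to\cA_0^{-1}$ strongly as $\ep\to0$.
\end{lemma}

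\begin{proof}
Let $\mu_\ep$ be the measure that spreads the mass $m_i$ uniformly over
$\partial B(x_i,\ep)$ for each $i$. The trace and Poincar\'e inequalities on the cubes,
and the trace inequality on the remaining strip of width $O(\ep)$, give
\begin{equation}\label{E:meas}
 \Big|\int\psi\,d\mu_\ep-\int_G\mu\psi\Big|\le C\ep\|\psi\|_{W^{1,1}(G)} .
\end{equation}

In case (1), let $\psi\in H^1_0(\Omega_\ep)$. The Cauchy--Schwarz inequality along radii
gives $\ep\int|\nabla\psi|^2\ge\int\psi^2d\mu_\ep$. Together with \eqref{E:meas} for
$\psi^2$, this proves $\cA_\ep\ge c_0$. Let $\Theta$ be the continuous function that is
zero in the holes, harmonic in each annulus $\{\varrho_i<|x-x_i|<\ep\}$, and one
elsewhere. Then
\[
 \ep\int\nabla\Theta\cdot\nabla\psi=\int\psi\,d\mu_\ep,\qquad
 \ep\int|\nabla\Theta|^2\le C,\qquad \int(1-\Theta)^2\le C\ep .
\]
For $\varphi\in C_c^\infty(G)$, it follows that
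\begin{align*}
 \ep\int\nabla(\Theta\varphi)\cdot\nabla\psi
 &=\int\varphi\psi\,d\mu_\ep
 +\ep\int(\Theta\nabla\psi-\psi\nabla\Theta)\cdot\nabla\varphi\\
 &=\int\mu\varphi\psi+O(\sqrt\ep)\Big(\ep\int|\nabla\psi|^2\Big)^{1/2}.
\end{align*}
Taking $\psi=\Theta\varphi-\cA_\ep^{-1}(\mu\varphi)$ shows that
$\cA_\ep^{-1}(\mu\varphi)\to\varphi$ in $L^2$. Strong convergence follows by density.

In case (2), the means of $\psi\in W^{1,1}(G)$ over $\partial B(x_i,\varrho_i)$ and
$\partial B(x_i,\ep)$ differ by at most $|S^{\varrho_i}|^{-1}\int_{B(x_i,\ep)}|\nabla\psi|$.
With \eqref{E:meas} and the trace inequality on $\partial G$, this gives
\begin{equation}\label{E:meas2}
 \Big|D\gamma\int_{\partial\Omega_\ep}\psi-\int_G\mu\psi\Big|
 \le C\sqrt\ep\,\|\psi\|_{W^{1,1}(G)} .
\end{equation}
The choice $\psi=(E_\ep h)^2$ shows that the quadratic form of $\cA_\ep$ dominates
$c_0\|h\|^2_{H^1(\Omega_\ep)}$. Hence $E_\ep\cA_\ep^{-1}g$ is bounded in $H^1(G)$ for each
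$g\in L^2$. By \eqref{E:meas2}, each weak limit $h$ solves $\cA_0h=g$, and Rellich's
theorem completes the proof.
\end{proof}

It suffices to prove the theorem for all large $j$ along an arbitrary sequence
$\ep_j\to0$. From now on $\ep\in\{0,\ep_1,\ep_2,\dots\}$, and constants are independent
of $\ep$. We write $Q_\ep=\TT\times\Omega_\ep$, and $\|\cdot\|_r$ is the norm of
$L^r(Q_\ep)$.

\subsection{Uniform estimates for the two equations}

We use a theorem of Lamberton~\cite{Lam}. Let $\cA\ge0$ be self-adjoint on $L^2$ of a
$\sigma$-finite measure space, and let $e^{-t\cA}$ be contractive on every $L^r$,
$1\le r\le\infty$. Then, for $1<r<\infty$, the solution of $h_t+\cA h=g$, $h(0)=0$,
satisfies $\|h_t\|_{L^r}\le C\|g\|_{L^r}$ in space--time on finite time intervals. We
apply this to the direct sum of the operators $\cA_\ep$, which makes the constant
uniform. After a cutoff in time, we obtain for periodic $h$
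\begin{equation}\label{E:maxreg}
 \|h_t\|_6\le C\big(\|\omega h_t+\cA_\ep h\|_6+\|h\|_6\big).
\end{equation}

Let $X=L^6(Q_0)\times\RR$, and let $\mathcal B$ be the closed unit ball of $X$ centered
at $z_*=(n_*,\chi_*)$. Note that $\chi>0$ on $\mathcal B$. Put
$H_\chi(v)=ve^{\chi\Phi(v)}$ on $[0,1]$, and extend it continuously by constants. This
function is bounded, Lipschitz, and nondecreasing.

\begin{lemma}\label{L:v}
For $z=(n,\chi)\in\mathcal B$, the equation
\begin{equation}\label{E:v}
 \omega h_t+\cA_\ep h=n^+H_\chi(1-h)\quad\text{in }Q_\ep
\end{equation}
has a unique periodic solution. The functions $v=1-h$ and $a=e^{\chi\Phi(v)}$ satisfy
$0\le v\le1$ and
\begin{equation}\label{E:a}
 1\le a\le M,\qquad \|a_t\|_6\le M,
\end{equation}
with $M$ independent of $z$ and $\ep$. Extended by zero, $h$ is a continuous
$L^2(Q_0)$-valued function of $(\ep,z)$, including at $\ep=0$.
\end{lemma}

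\begin{proof}
On $L^2(Q_\ep)$, the operator $\omega\partial_t+\cA_\ep-c_0$ is maximal monotone, and
$h\mapsto-n^+H_\chi(1-h)$ is continuous and monotone. This gives existence and
uniqueness. Testing with $h^-$ and $(h-1)^+$ gives $0\le h\le1$, and then
\eqref{E:maxreg} gives \eqref{E:a}.

By Lemma~\ref{L:hom} and expansion in time harmonics,
$\mathcal P_\ep=(\omega\partial_t+\cA_\ep)^{-1}$ converges strongly to $\mathcal P_0$. Let
$(\ep',z')\to(\ep,z)$, and denote the corresponding solutions by $h'$ and $h$. Put
$g=n^+H_\chi(1-h)$ and $\tilde h=\mathcal P_{\ep'}g$. Then $\tilde h\to h$, and by
monotonicity
\[
 c_0\|h'-\tilde h\|_2\le\|(n')^+H_{\chi'}(1-\tilde h)-g\|_2\to0 .\qedhere
\]
\end{proof}

Next, let $\mathcal V=L^\infty(\TT;L^2(\Omega_\ep))\cap L^2(\TT;H^1(\Omega_\ep))$. By
interpolation, $\mathcal V$ embeds uniformly in $L^{10/3}(Q_\ep)$. Consider
\begin{equation}\label{E:Y}
 \omega(aY)_t-\nabla\cdot(a\nabla Y+F)+\Lambda Y=g\quad\text{in }Q_\ep
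\end{equation}
with zero flux through the boundary. A weak solution is a function $Y\in\mathcal V$ such
that, for all $\psi\in C^\infty(\overline{Q_\ep})$,
\[
 \iint_{Q_\ep}\big(-\omega aY\psi_t+(a\nabla Y+F)\cdot\nabla\psi
 +\Lambda Y\psi-g\psi\big)=0 .
\]

\begin{lemma}\label{L:Y}
Let $\Lambda$ be sufficiently large. For $a$ satisfying \eqref{E:a} and $g,F\in L^6$,
problem \eqref{E:Y} has a unique weak solution, and
\begin{equation}\label{E:Yest}
 \|Y\|_\infty+\|\nabla Y\|_2+\sup_{0<\tau<1}\tau^{-1/2}\|Y(\cdot+\tau)-Y\|_2
 \le C\big(\|g\|_6+\|F\|_6\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be a weak solution, $k\ge0$, and $Z=(Y-k)^+$. Then
\[
 \frac\omega2\frac d{dt}\int aZ^2+\int a|\nabla Z|^2+\Lambda\int YZ
 =\int\Big(gZ-F\cdot\nabla Z-\omega a_t\big(\tfrac12Z^2+kZ\big)\Big).
\]
To justify this, mollify the equation in time and test with $(Y^\tau-k)^+$, where the
superscript denotes mollification. By Friedrichs' lemma, the commutator
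$((aY)^\tau-aY^\tau)_t$ tends to zero in $L^2$, because $a_t\in L^6$ and $Y\in L^3$.

Using periodicity, we get, with $C$ independent of $\Lambda$,
\[
 \|Z\|_{\mathcal V}^2+\Lambda\|Z\|_2^2\le C\iint_{\{Y>k\}}
 \Big((1+|a_t|)Z^2+(k|a_t|+|g|)Z+|F|^2\Big).
\]
The first term on the right is at most $C\|Z\|_{12/5}^2$. Since $2<12/5<10/3$, it is
absorbed by the left side when $\Lambda$ is large. Taking $k=0$ for $\pm Y$ gives
$\|Y\|_{\mathcal V}\le C(\|g\|_2+\|F\|_2)$, and hence uniqueness.

Now normalize $\|g\|_6+\|F\|_6\le1$, and let $m(k)=|\{Y>k\}|$. For $l>k\ge1$, H\"older's
inequality gives
\[
 (l-k)\,m(l)^{3/10}\le\|Z\|_{10/3}\le Ck\,m(k)^{1/3}.
\]
For the levels $k_j=(2-2^{-j})k_0$, this yields $m(k_{j+1})\le C\,2^{10j/3}m(k_j)^{10/9}$.
As $m(k_0)\le Ck_0^{-2}$, we have $m(k_j)\to0$ for a large uniform $k_0$. Thus
$Y\le2k_0$, and likewise $-Y\le2k_0$.

Write $\Delta_\tau Y=Y(\cdot+\tau)-Y$. Integrating \eqref{E:Y} from $t$ to $t+\tau$ and
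testing with $\Delta_\tau Y(t)$ gives $\iint\Delta_\tau(aY)\Delta_\tau Y\le C\tau$. Since
$Y$ is bounded and $\|\Delta_\tau a\|_2\le C\tau$, we obtain
$\|\Delta_\tau Y\|_2^2\le C\tau$. This proves \eqref{E:Yest}. For smooth $a,g,F$,
existence follows from uniqueness and the Fredholm alternative. The general case follows
by mollifying the data and using \eqref{E:Yest}.
\end{proof}

We fix such a $\Lambda$, with $\Lambda>\omega\|\partial_ta_*\|_\infty$.

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
\step1 We first set up a fixed point problem. By nondegeneracy, the pairs
$(\dot n,\dot\chi)$ arising from smooth periodic solutions of the linearization of
\eqref{E:aux} form a subspace $\mathcal E\subset X$ of dimension at most two. Choose
$\ell_0,\ell_1\in X^*$ whose only common zero in $\mathcal E$ is $0$.

For $z=(n,\chi)\in\mathcal B$, take $a$ from Lemma~\ref{L:v}. Let $Y$ solve \eqref{E:Y}
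with $F=0$ and $g=\Lambda n-\ell_0(z-z_*)$, extend it by zero to $Q_0$, and define
\[
 \cK_\ep(z)=\big(Y,\ \chi-\ell_1(z-z_*)\big).
\]
By \eqref{E:slot}, $\cK_0(z_*)=z_*$.

By \eqref{E:Yest} and the Kolmogorov--Riesz criterion, the functions $E_\ep Y$ form a
precompact subset of $L^2(Q_0)$. The functions $Y$ are uniformly bounded and
$|G\setminus\Omega_{\ep_j}|\to0$. Hence $\bigcup_\ep\cK_\ep(\mathcal B)$ is precompact in
$X$. Also, $(\ep,z)\mapsto\cK_\ep(z)$ is continuous, including at $\ep=0$. Indeed, along a
convergent sequence, $a\mathbf 1_{\Omega_\ep}$ converges in $L^2$ and stays bounded, by
Lemma~\ref{L:v}. A subsequence of $E_\ep Y$ converges strongly in $L^2$, and its gradients
converge weakly. So we may pass to the limit in the weak formulation, and uniqueness
identifies the limit.

\step2 Here we prove that $\cK_0$ is Fr\'echet differentiable at $z_*$. Let
$\dot z=(\dot n,\dot\chi)=z-z_*$ and $r=\|\dot z\|_X\le1$. By \eqref{E:v},
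\[
 (\omega\partial_t+\cA_0)(v-v_*)+n_*\big(H_{\chi_*}(v)-H_{\chi_*}(v_*)\big)
 =n_*H_{\chi_*}(v)-n^+H_\chi(v).
\]
The right side is $O(r)$ in $L^6$. Testing with $(v-v_*)^5$ and then using
\eqref{E:maxreg}, we obtain
\begin{equation}\label{E:lip}
 \|v-v_*\|_6+\|a-a_*\|_6+\|(a-a_*)_t\|_6\le Cr .
\end{equation}
Let $\dot v$ be the periodic solution of
\begin{equation}\label{E:vdot}
 \big(\omega\partial_t+\cA_0+n_*H_{\chi_*}'(v_*)\big)\dot v
 =-H_{\chi_*}(v_*)\big(\dot n+n_*\Phi(v_*)\dot\chi\big),
\end{equation}
and put $\dot a=a_*(\chi_*\Phi'(v_*)\dot v+\Phi(v_*)\dot\chi)$. In the same way,
$\|\dot a\|_6+\|\dot a_t\|_6\le Cr$. Note that $0\le n^+-n\le\dot n^2/\min n_*$ and that
$v$ takes values in $[0,1]$, where $H_\chi$ is smooth. By Taylor's formula and
\eqref{E:lip}, the operator in \eqref{E:vdot} maps $v-v_*-\dot v$ to a function that is
$O(r^2)$ in $L^2$. Therefore
\begin{equation}\label{E:quad}
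 \|v-v_*-\dot v\|_2+\|a-a_*-\dot a\|_2\le Cr^2 .
\end{equation}

The difference $W=Y-n_*$ solves \eqref{E:Y} with
\[
 F=(a-a_*)\nabla n_*,\qquad
 g=\Lambda\dot n-\ell_0(\dot z)-\omega\big((a-a_*)n_*\big)_t .
\]
Let $\dot Y$, which depends linearly on $\dot z$, solve the zero-flux problem
\begin{equation}\label{E:Ydot}
 \omega(a_*\dot Y+\dot an_*)_t-\nabla\cdot(a_*\nabla\dot Y+\dot a\nabla n_*)
 +\Lambda\dot Y=\Lambda\dot n-\ell_0(\dot z).
\end{equation}
Lemma~\ref{L:Y} gives $\|W\|_\infty+\|\nabla W\|_2+\|\dot Y\|_\infty\le Cr$. The remainder
$R=W-\dot Y$ satisfies, with zero flux,
\[
 \omega(a_*R+P_0)_t-\nabla\cdot(a_*\nabla R+P_1)+\Lambda R=0,
\]
where
\[
 P_0=(a-a_*)W+(a-a_*-\dot a)n_*,\qquad
 P_1=(a-a_*)\nabla W+(a-a_*-\dot a)\nabla n_* .
\]
By \eqref{E:lip} and \eqref{E:quad}, $\|P_0\|_2+\|P_1\|_{3/2}\le Cr^2$. Let $\psi$ be the
periodic solution of the Neumann problem
\[
 -\omega a_*\psi_t-\nabla\cdot(a_*\nabla\psi)+\Lambda\psi=R .
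\]
Its coefficients are smooth, so parabolic $L^2$ theory gives
$\|\psi_t\|_2+\|\nabla\psi\|_{\mathcal V}\le C\|R\|_2$, and in particular
$\|\nabla\psi\|_3\le C\|R\|_2$. Testing with $\psi$ yields $\|R\|_2\le Cr^2$. Consequently,
\[
 \|R\|_6\le\|R\|_2^{1/3}\|R\|_\infty^{2/3}\le Cr^{4/3},
\]
and $\cK_0'(z_*)\dot z=(\dot Y,\dot\chi-\ell_1(\dot z))$.

\step3 Next we find fixed points of $\cK_\ep$. Suppose $\cK_0'(z_*)\dot z=\dot z$. Then
$\ell_1(\dot z)=0$ and $\dot Y=\dot n$, and testing \eqref{E:Ydot} with $1$ gives
$\ell_0(\dot z)=0$. Thus \eqref{E:vdot} and \eqref{E:Ydot} are the linearization of
\eqref{E:slot}. Since $\partial_\nu n_*=0$, the function $\dot n\in\mathcal V$ solves a
parabolic Neumann problem with smooth coefficients, whose source is linear in
$\dot v,\dot v_t,\nabla\dot v$, and $\dot\chi$. The iteration from Step~4 of
Section~\ref{S:aux} shows that $\dot n$ and $\dot v$ are smooth.

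The condition $\partial_\nu\dot v=0$ holds also when $D_0=0$. In that case the
coefficients and the source in \eqref{E:vdot} have zero normal derivative, so
$\partial_\nu\dot v$ is a periodic solution of a homogeneous damped scalar ODE. Hence
$\dot z\in\mathcal E$, and so $\dot z=0$.

By the Leray--Schauder index formula, $z_*$ is an isolated fixed point of $\cK_0$ with
index $\pm1$. The function $n_*$ depends on $t$, since otherwise the uniqueness in
Lemma~\ref{L:v} would make $v_*$ stationary. Choose an open ball
$\mathcal O\subset\mathcal B$ about $z_*$ so small that $\overline{\mathcal O}$ contains no
other fixed point of $\cK_0$, and no pair $(n,\chi)$ with $n$ nonpositive or independent of
$t$.

For large $j$, the homotopy $\theta\cK_{\ep_j}+(1-\theta)\cK_0$, $0\le\theta\le1$, has no
fixed point on $\partial\mathcal O$. Otherwise, by Step~1, a subsequence of such points
would converge to a fixed point of $\cK_0$ on $\partial\mathcal O$. Therefore
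$\deg(I-\cK_{\ep_j},\mathcal O,0)=\pm1$, and $\cK_{\ep_j}$ has a fixed point
$z=(n,\chi)\in\mathcal O$.

\step4 Finally, we show that this fixed point solves \eqref{E:main} in
$\Omega=\Omega_{\ep_j}$. Testing \eqref{E:Y} with $1$ gives $\ell_0(z-z_*)=0$, so
\begin{equation}\label{E:final}
 \omega(an)_t=\nabla\cdot(a\nabla n)\ \text{ in }\TT\times\Omega,\qquad
 \partial_\nu n=0\ \text{ on }\TT\times\partial\Omega .
\end{equation}
The domain is now fixed and $n$ is bounded. By \eqref{E:v}, $v\in W^{2,1}_r$ for all
$r<\infty$, and then by \eqref{E:n} the same holds for $n$. Schauder estimates show that
$v$, and then $n$, are classical solutions.

Let $n_\pm$ solve the linear problem \eqref{E:final} with initial values $n(0)^\pm$. If
both were nontrivial, both would be strictly positive at $t=2\pi$. Since
$\int_\Omega an_\pm$ is conserved, this would give
\[
 \int_\Omega a|n|\Big|_{t=2\pi}<\int_\Omega a(n_++n_-)\Big|_{t=2\pi}
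 =\int_\Omega a|n|\Big|_{t=0},
\]
contrary to periodicity. So $n$ has one sign. By the choice of $\mathcal O$ and the strong
maximum principle, $n>0$ on $\TT\times\overline\Omega$.

Put $u=an$ and return to the original time variable. Equations \eqref{E:v} and
\eqref{E:final} become \eqref{E:main}, with \eqref{E:Dir} in case (1) and \eqref{E:Rob} in
case (2). The strong maximum principle gives $v>0$, and further Schauder estimates give
smoothness. The solution is $2\pi\delta$-periodic, and it is not stationary because
$n=ue^{-\chi\Phi(v)}$ depends on $t$.
\end{proof}

\section{Linear stability and proof of Proposition~\ref{P:linear}}\label{S:linear}

\begin{proof}
Write an eigenfunction as $(\rho,Vz)$, with $\int_\Omega\rho=0$. Since
$\nabla U=\chi U\nabla V$ and $D\Delta V=UV$, the eigenvalue problem is
\[
 \lambda\rho=\nabla\cdot\big(U\nabla(\rho/U-\chi Vz)\big),\qquad
 \lambda Vz=DV^{-1}\nabla\cdot(V^2\nabla z)-V\rho .
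\]
The first equation has zero flux. On $\partial\Omega$, we have $z=0$ under \eqref{E:Dir} and
$V\partial_\nu z=-\gamma z$ under \eqref{E:Rob}. Let $\psi$ solve
$-\nabla\cdot(U\nabla\psi)=\rho$ with $\partial_\nu\psi=0$. Testing the two equations with
$\bar\psi$ and $\bar z$ gives
\begin{align*}
 \operatorname{Re}\lambda\int_\Omega U|\nabla\psi|^2
 &=-\int_\Omega\frac{|\rho|^2}U+\chi\operatorname{Re}\int_\Omega Vz\bar\rho,\\
 \operatorname{Re}\lambda\int_\Omega V|z|^2
 &=-D\int_\Omega V|\nabla z|^2-\frac12\int_\Omega UV|z|^2-I_\partial
 -\operatorname{Re}\int_\Omega Vz\bar\rho .
\end{align*}
Here $I_\partial=0$ under \eqref{E:Dir}, and
$I_\partial=\frac{D\gamma}2\int_{\partial\Omega}(1+V)|z|^2$ under \eqref{E:Rob}. Add $\chi$
times the second identity to the first. The cross terms cancel and the right side is
negative, so $\operatorname{Re}\lambda<0$.
\end{proof}

\end{document}
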